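\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\def\D{\mathbf{D}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\CC{\mathbf{C}}
\def\id{{\rm id}}

\title[Derived equivalence and non-vanishing loci: a short proof]
{Derived equivalence and non-vanishing loci:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lombardi and Popa that the derived
invariance of the Hodge numbers $h^{0,k}$ implies that of the cohomological
support loci through the origin. It rests on a fixed point argument and on a
count of indecomposable summands of Fourier--Mukai kernels.
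\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a conjecture of Popa about the non-vanishing loci,
or cohomological support loci,
$$V^i_m(\omega_X):=\{\alpha\in\Pic^0(X)~|~h^i(X,\omega_X\otimes\alpha)\ge m\},
\qquad V^i(\omega_X):=V^i_1(\omega_X).$$
Throughout, $X$ and $Y$ are smooth connected complex projective varieties, and
$\D(X)$ is the bounded derived category of coherent sheaves on $X$. A subscript
$0$ on one of these loci means that only its irreducible components containing
the origin are kept.

\begin{conj}[\cite{popa}]\label{loci}
If $\D(X)\simeq\D(Y)$, then $V^i(\omega_X)_0\simeq V^i(\omega_Y)_0$ for every $i$.
\end{conj}

Lombardi and Popa reduced this to a case of the expected derived invariance of
Hodge numbers. Recall that derived equivalent varieties have equal dimension.

\begin{conj}\label{hodge}
The following holds for all $n$ and $k$:
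\begin{equation}
h^{0,k}(X)=h^{0,k}(Y)\ \text{ whenever }\D(X)\simeq\D(Y)\text{ and }\dim X=n.
\tag{$H_{n,k}$}
\end{equation}
\end{conj}

\begin{theorem}[{\cite[Theorem 3]{LP}}]\label{main}
If $(H_{n,n-i})$ holds, then so does Conjecture \ref{loci} in dimension $n$ for
the index $i$. In particular, Conjecture \ref{loci} follows from Conjecture
\ref{hodge}.
\end{theorem}

The hypothesis is known for $i=0,1,n-1,n$, by the invariance of Hochschild
homology and by \cite{PS}. The recent preprints \cite{abuaf1}, \cite{abuaf2} of
Abuaf add $i=2$ and $i=n-2$. For unconditional results obtained from the
Albanese map, see \cite{CP} and \cite{CLP}.

Our purpose is to give a simpler proof of Theorem \ref{main} and of its refined
form \cite[Theorem 12]{LP}, which is Theorem \ref{refined} below. From \cite{LP}
we keep the idea of applying Conjecture \ref{hodge} to cyclic \'etale covers of
prime degree. The proof given there has three parts, and each is replaced.

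The first is the derived equivalence of the covers. In \cite{LP}, following
Bridgeland--Maciocia \cite{BM}, a kernel is built by induction on the number of
cohomology sheaves, correcting maps of injective resolutions by homotopies, and
further lemmas of \cite{BM} show that it is invertible. Later treatments use
equivariant derived categories \cite{KS}, or a lifting theorem for simple
objects \cite{HLT}. Here the kernel is just a direct summand of the pull-back of
the original one, and it is invertible because a sum of $d^2$ nonzero objects
turns out to have only $d^2$ indecomposable summands (\S\ref{sec covers}).

The second is that the Rouquier isomorphism takes $V^i(\omega_X)_0$ into
$\Pic^0(Y)$. This is due to Lombardi \cite[Theorem 3.2]{lombardi}. Both there
and in \cite{LP} it is deduced from Brion's structure theory for actions of
non-affine groups, the Matsumura--Nishi theorem, and the proof of the main
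result of \cite{PS}. None of these is needed: the fixed point argument given for
$i=0$ in \cite[Proposition 3.1]{lombardi} works for every $i$ once it is
combined with the rigidity lemma.

The third is the passage from the Hodge numbers of the covers to the loci, for
which \cite{LP} uses Simpson's theorem and keeps track of the torsion orders of
the translated components. We restrict instead to a real circle in $\Pic^0(X)$,
on which cohomology jumps at only finitely many points. Simpson's theorem is
then no longer needed for Theorem \ref{main}, nor for the loci
$V^i_m(\omega_X)_0$.

The refined theorem also compares the cohomology of individual line bundles. We
prove this by a separate argument, for the reason explained in the final Remark,
and only there is Simpson's theorem used. No result of \cite{LP} or of the later
papers just mentioned is assumed.

\section{Kernels and cyclic covers}\label{sec covers}

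\noindent
{\bf Kernels.}
All functors are derived. For $P\in\D(X\times Y)$ and $Q\in\D(Y\times Z)$ we
write $\Phi_P$ and $\Phi_Q$ for the Fourier--Mukai functors, and
$$Q\circ P:=p_{13*}(p_{12}^*P\otimes p_{23}^*Q)$$
for the kernel of $\Phi_Q\circ\Phi_P$. If $g$ is an automorphism, $\Gamma_g$
denotes the structure sheaf of its graph. Thus
$P\circ\Gamma_g\simeq(g\times\id)^*P$ and
$\Gamma_h\circ P\simeq(\id\times h)_*P$.

By Orlov's theorem \cite[Theorem 5.14]{huybrechts}, an equivalence
$\D(X)\to\D(Y)$ has the form $\Phi_\E$, with $\E$ unique up to isomorphism. The
kernel $\E'$ of its inverse therefore satisfies
$\E'\circ\E\simeq\OO_{\Delta_X}$ and $\E\circ\E'\simeq\OO_{\Delta_Y}$. We say
that $\E$ \emph{matches} line bundles $\alpha$ on $X$ and $\beta$ on $Y$ if
$$p_X^*\alpha\otimes\E\simeq p_Y^*\beta\otimes\E,
\qquad\text{that is,}\qquad
\E\circ\Delta_*\alpha\simeq\Delta_*\beta\circ\E.$$
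In this case $\E$ matches $\alpha^j$ and $\beta^j$ for all $j$, and $\E'$
matches $\beta$ and $\alpha$.

We also use that in the derived category of a smooth projective variety the Hom
spaces are finite dimensional, idempotents split, and the Krull--Schmidt theorem
holds: each object is a finite direct sum of indecomposables, unique up to order
and isomorphism \cite{LC}.

\medskip

\noindent
{\bf Cyclic covers.}
Suppose that the kernel $\E$ of an equivalence matches line bundles $\alpha$ and
$\beta$, both of order exactly $d$. Let $\pi\colon X_\alpha\to X$ and
$\rho\colon Y_\beta\to Y$ be the associated connected \'etale covers with group
$\mu_d$, so that
\begin{equation}\label{push}
\pi_*\OO_{X_\alpha}\simeq\bigoplus_{j=0}^{d-1}\alpha^j,\qquad
\rho_*\OO_{Y_\beta}\simeq\bigoplus_{j=0}^{d-1}\beta^j.
\end{equation}
The bundles $\pi^*\alpha$ and $\rho^*\beta$ have tautological nowhere vanishing
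sections $a$ and $b$. We normalize the actions so that $\zeta^*a=\zeta a$ and
$\zeta^*b=\zeta b$ for $\zeta\in\mu_d$. Set
$$R_X:=(\pi\times\pi)^*\OO_{\Delta_X}\simeq\bigoplus_{\zeta\in\mu_d}\Gamma_\zeta,$$
and define $R_Y$ in the same way. The next lemma is an eigenspace decomposition
of the kind familiar for vector bundles on curves from \cite{NR}.

\begin{lemma}\label{split}
Let $K:=(\pi\times\rho)^*\E$. There is an object
$P\in\D(X_\alpha\times Y_\beta)$ with
$$K\simeq P\circ R_X\simeq R_Y\circ P.$$
\end{lemma}
\begin{proof}
Pull back an isomorphism $p_X^*\alpha\otimes\E\to p_Y^*\beta\otimes\E$, and
trivialize the two line bundles by $a$ and $b$. This gives an automorphism $t$
of $K$. Under the canonical identification $(\zeta\times\xi)^*K\simeq K$ it
satisfies
$$(\zeta\times\xi)^*t=\zeta\xi^{-1}t\qquad\text{for all }\zeta,\xi\in\mu_d.$$
The primitive idempotents of the finite dimensional algebra
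$\CC[t]\subset\End(K)$ give a finite decomposition
$K=\bigoplus_{c\in\CC^*}K_c$, with $t-c$ nilpotent on $K_c$. By the formula
above, $(\zeta\times\xi)^*K_c\simeq K_{\zeta^{-1}\xi c}$. Let $P$ be the sum of
the $K_c$ with $0\le\arg c<2\pi/d$. This sector contains exactly one point of
each coset of $\mu_d$ in $\CC^*$, so
\[
K\simeq\bigoplus_{\zeta\in\mu_d}(\zeta\times\id)^*P
\simeq\bigoplus_{\xi\in\mu_d}(\id\times\xi)^*P.\qedhere
\]
\end{proof}

We can now prove the part of \cite[Theorem 10]{LP} that the main theorem
requires.

\begin{theorem}\label{cyclic}
In the situation above, $\Phi_P\colon\D(X_\alpha)\to\D(Y_\beta)$ is an
equivalence.
\end{theorem}
\begin{proof}
Lemma \ref{split} for $\E'$ gives an object $Q$ with
$K':=(\rho\times\pi)^*\E'\simeq Q\circ R_Y\simeq R_X\circ Q$. We have
$$K'\circ K\simeq
(\pi\times\pi)^*\big(\E'\circ(\E\otimes p_Y^*\rho_*\OO_{Y_\beta})\big)
\simeq\bigoplus_{j=0}^{d-1}(\pi\times\pi)^*(\E'\circ\E\circ\Delta_*\alpha^j)
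\simeq R_X^{\oplus d}.$$
The first isomorphism is the projection formula for $\rho$ together with flat
base change along $\pi\times\pi$. The second comes from \eqref{push} and the
matching of $\alpha^j$ with $\beta^j$. The third holds because
$\E'\circ\E\simeq\OO_{\Delta_X}$ and $\pi^*\alpha$ is trivial. Substituting
$K'\simeq R_X\circ Q$ and $K\simeq P\circ R_X$, we get
$$\bigoplus_{\zeta,\xi\in\mu_d}(\zeta\times\xi)^*(Q\circ P)\ \simeq\
\bigoplus_{\zeta\in\mu_d}\Gamma_\zeta^{\oplus d}.$$
The right side is a sum of $d^2$ indecomposable objects, since
$\End(\Gamma_\zeta)=\CC$. The $d^2$ terms on the left differ by automorphisms of
$X_\alpha\times X_\alpha$, so none of them is zero. By Krull--Schmidt,
$Q\circ P\simeq\Gamma_\zeta$ for some $\zeta$. Exchanging the roles of $X$ and
$Y$ gives $P\circ Q\simeq\Gamma_\xi$ for some $\xi$. Hence $\Phi_Q\circ\Phi_P$
and $\Phi_P\circ\Phi_Q$ are equivalences, and so is $\Phi_P$.
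\end{proof}

\noindent
{\bf Rouquier isomorphism.}
By \cite[Th\'eor\`eme 4.18]{rouquier}, conjugation by an equivalence $\Phi_\E$
defines an isomorphism of algebraic groups
$$F\colon\Aut^0(X)\times\Pic^0(X)\longrightarrow\Aut^0(Y)\times\Pic^0(Y),$$
and the inverse equivalence defines $F^{-1}$. In terms of kernels
(see \cite[Lemma 3.1]{PS}),
\begin{equation}\label{rouquier}
F(\id_X,\alpha)=(\psi,\beta)\iff
\E\circ\Delta_*\alpha\circ\E'\simeq\Gamma_\psi\otimes p_2^*\beta.
\end{equation}
The $\alpha$ for which $\psi=\id_Y$ form a closed subgroup
$S\subset\Pic^0(X)$. Writing $F(\id_X,\alpha)=(\id_Y,f(\alpha))$ defines an
injective homomorphism of algebraic groups $f\colon S\to\Pic^0(Y)$. By
\eqref{rouquier}, $\E$ matches $\alpha$ and $f(\alpha)$.

\section{Comparison of non-vanishing loci}\label{sec comparison}

The refined form of Theorem \ref{main} concerns the following statement.

\begin{conj}[{\cite[Conjecture 11]{LP}}]\label{stronger}
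For every equivalence $\Phi_\E\colon\D(X)\to\D(Y)$ and every $i$, the locus
$V^i(\omega_X)_0$ lies in $S$ and is mapped by $f$ onto $V^i(\omega_Y)_0$. In
addition, $h^i(X,\omega_X\otimes\alpha)=h^i(Y,\omega_Y\otimes f(\alpha))$ for
all $\alpha\in V^i(\omega_X)_0$.
\end{conj}

\begin{theorem}\label{refined}
Let $\Phi_\E\colon\D(X)\to\D(Y)$ be an equivalence, and let $n=\dim X$.

\noindent
(i) If $(H_{n,n-i})$ holds, then for all $m\ge1$
$$F\big(\id_X,V^i_m(\omega_X)_0\big)=\big(\id_Y,V^i_m(\omega_Y)_0\big).$$

\noindent
(ii) If Conjecture \ref{hodge} holds, then
$h^i(X,\omega_X\otimes\alpha)=h^i(Y,\omega_Y\otimes f(\alpha))$ for all $i$ and
all $\alpha\in S$.

\noindent
Consequently, Conjectures \ref{hodge} and \ref{stronger} are equivalent.
\end{theorem}

Theorem \ref{main} is the case $m=1$ of (i). In the proof of (i) we use the
theorem of Green--Lazarsfeld \cite{GL} that each irreducible component of
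$V^i_m(\omega_X)$ is a translate of an abelian subvariety. In that of (ii) we
use Simpson's theorem \cite{simpson} that it is a translate by a torsion point.

\begin{proof}
For $\alpha\in S$, put
$$\delta(\alpha):=h^i(X,\omega_X\otimes\alpha)-h^i(Y,\omega_Y\otimes f(\alpha)).$$
Steps 1 and 2 prove (i). In them, $B$ is a component of $V^i_m(\omega_X)$
through the origin, hence an abelian subvariety.

\smallskip
\noindent
\emph{Step 1.} We show that $B\subset S$. For $\alpha\in B$ write
$F(\id_X,\alpha)=(\psi_\alpha,\beta_\alpha)$, so that $B$ acts on $Y$ by the
$\psi_\alpha$. As $B$ is a compact torus, we can choose $\alpha$ generating a
dense subgroup. Since $H^i(X,\omega_X\otimes\alpha)\neq0$, Serre duality gives a
nonzero morphism $\alpha\to\OO_X[n-i]$. Apply to it first $\Delta_*$, which is
faithful because $p_{1*}\Delta_*\simeq\id$, and then the equivalence
$\E\circ(-)\circ\E'$. By \eqref{rouquier}, the result is a nonzero morphism
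$$\Gamma_{\psi_\alpha}\otimes p_2^*\beta_\alpha\longrightarrow
\OO_{\Delta_Y}[n-i].$$
The supports of these two objects must meet, so $\psi_\alpha$ fixes a point
$y\in Y$. By density, all of $B$ fixes $y$. The action map $B\times Y\to Y$ thus
contracts $B\times\{y\}$, and by the rigidity lemma \cite[\S4]{mumford} it
factors through the projection to $Y$. Hence the action is trivial, which means
that $B\subset S$.

\smallskip
\noindent
\emph{Step 2.} Let $U\subset B$ be a dense Zariski open set on which both terms
of $\delta$ are constant. We show that $\delta|_U=0$. By $(H_{n,n-i})$ and Serre
duality, $\delta(\OO_X)=0$, so we may assume that $\dim B>0$. If $\alpha\in B$
has finite order $d$, then the $n$-folds $X_\alpha$ and $Y_{f(\alpha)}$ are
derived equivalent by Theorem \ref{cyclic}. So \eqref{push}, Serre duality and
$(H_{n,n-i})$ give
\begin{equation}\label{sum}
\sum_{j=1}^{d-1}\delta(\alpha^j)
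=h^{0,n-i}(X_\alpha)-h^{0,n-i}(Y_{f(\alpha)})=0.
\end{equation}
Choose a torsion point in $U$, and a circle subgroup
$\mathbf{R}/\mathbf{Z}\subset B$ through it. The points of the circle outside
$U$ form a proper real analytic subset, so there are finitely many. Let $p$ be a
prime that is not the order of any of them, and let $\alpha$ be a point of order
$p$ on the circle. Then $\alpha,\dots,\alpha^{p-1}$ all lie in $U$, and
\eqref{sum} reads $(p-1)\,\delta|_U=0$.

It follows that the closed set $V^i_m(\omega_Y)$ contains $f(U)$, and therefore
$f(B)$. Since $f(B)$ is irreducible and contains the origin, it lies in
$V^i_m(\omega_Y)_0$. This is one inclusion in (i), and the inverse equivalence
gives the other.

\smallskip
\noindent
\emph{Step 3.} We now assume Conjecture \ref{hodge}, and prove (ii) when
$\alpha\in S$ has finite order $d$. We may suppose that $d\ge2$. For a line
bundle $L$, write $h_L:=\sum_kh^k(L)z^k$. To isolate one term of \eqref{push},
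we multiply by an auxiliary variety.\footnote{The construction is in the style
of Godeaux and Serre. Similar diagonal quotients are used to compare Hodge
numbers of derived equivalent varieties in Petrov's appendix to \cite{AB}.}

Let $W\subset\mathbf{P}^{2d-1}$ be the Fermat hypersurface of degree $2d$, with
$\mu_d$ scaling the first coordinate. Then $H^k(W,\OO_W)$ is one-dimensional for
$k=0$ and $k=2d-2$, and zero otherwise. The generator of $H^0(W,\omega_W)$ is
the residue of
$$\frac{\sum_j(-1)^jx_j\,dx_0\wedge\dots\wedge\widehat{dx_j}\wedge\dots\wedge
dx_{2d-1}}{\sum_jx_j^{2d}},$$
which $\zeta\in\mu_d$ multiplies by $\zeta$. Hence $\mu_d$ acts on the dual
space $H^{2d-2}(W,\OO_W)$ by a faithful character $\chi$.

Let $\mu_d$ also act freely by translations on an elliptic curve $C$, and set
$T:=(W\times C)/\mu_d$. Let $\lambda$ be the line bundle on $T$ defined by
$\chi$, so that $\lambda^d\simeq\OO_T$ and $H^*(T,\lambda^j)$ is the
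$\chi^j$-eigenspace of $H^*(W,\OO_W)\otimes H^*(C,\OO_C)$. Translations act
trivially on $H^*(C,\OO_C)$, so
$$h_{\OO_T}=1+z,\qquad h_\lambda=z^{2d-2}(1+z),\qquad
h_{\lambda^j}=0\ \text{ for }1<j<d.$$
The kernel $\E\boxtimes\OO_{\Delta_T}$ has inverse $\E'\boxtimes\OO_{\Delta_T}$,
and so gives an equivalence $\D(X\times T)\simeq\D(Y\times T)$. It matches
$\alpha\boxtimes\lambda$ and $f(\alpha)\boxtimes\lambda$, which have order $d$.
By Theorem \ref{cyclic} and Conjecture \ref{hodge}, the associated covers have
the same numbers $h^{0,k}$. By \eqref{push} and the K\"unneth formula, this says
that
$$(1+z)\big(h_{\OO_X}+z^{2d-2}h_\alpha\big)
=(1+z)\big(h_{\OO_Y}+z^{2d-2}h_{f(\alpha)}\big).$$
Since $h_{\OO_X}=h_{\OO_Y}$, we get $h_\alpha=h_{f(\alpha)}$. Applying this to
$\alpha^{-1}$ and using Serre duality, we find $\delta(\alpha)=0$ for every $i$.

\smallskip
\noindent
\emph{Step 4.} We pass to arbitrary $\alpha\in S$. By Simpson's theorem, each
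component $Z$ of $V^i_m(\omega_X)$ is a connected component of a closed subgroup
$H\subset\Pic^0(X)$. Then $Z\cap S$ is open in the closed subgroup $H\cap S$, so
its torsion points are dense. By Step 3, $f(Z\cap S)\subset V^i_m(\omega_Y)$. As
$m$ and $Z$ are arbitrary, $\delta\le0$ on $S$. The inverse equivalence gives
$\delta\ge0$, which proves (ii).

\smallskip
Together, (i) and (ii) show that Conjecture \ref{hodge} implies Conjecture
\ref{stronger}. Conversely, if one of $h^i(X,\omega_X)$ and $h^i(Y,\omega_Y)$ is
nonzero, then Conjecture \ref{stronger} at the origin says that they are equal.
By Serre duality this is Conjecture \ref{hodge}.
\end{proof}

\emph{Remark.}
In \cite{LP} the equality of dimensions in Conjecture \ref{stronger} is
presented as a consequence of (i). Steps 3 and 4 are included because the loci
$V^i_m(\omega_X)_0$ do not record every jump of
$h^i(X,\omega_X\otimes\alpha)$ on $V^i(\omega_X)_0$. For example, let $D$ be a
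curve of genus $g\ge2$, let $\eta\in\Pic^0(D)$ have order $2$, and let
$X=(D_\eta\times C)/\mu_2$, where $\mu_2$ acts by $\pm1$ on the elliptic curve
$C$. Then $\Pic^0(X)=\Pic^0(D)$ and
$$h^1(X,\omega_X\otimes\alpha)=h^1(D,\alpha^{-1})+h^0(D,\eta\otimes\alpha^{-1}).$$
This equals $g$ at the origin and at $\eta$, and $g-1$ elsewhere. So $\eta$ lies
in $V^1(\omega_X)_0$ and in $V^1_g(\omega_X)$, but not in $V^1_g(\omega_X)_0$.

\end{document}
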